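\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Id}{{\bf 1}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{{\mathscr L}^n}
\newcommand{\mm}{{\boldsymbol m}}
\newcommand{\DE}{\|D_g\Id_E\|}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\title{\LARGE\bf Blow-up of sets of finite perimeter\\ in sub-Riemannian manifolds: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the blow-up theorem of Ambrosio, Ghezzi and Magnani for sets of finite perimeter in sub-Riemannian manifolds. Compactness of the rescaled sets is obtained by averaging along one composition of flows. The proof uses no Poincar\'e or isoperimetric inequality, no doubling property and no Ball-Box theorem. It also shows that, at a point of step 2, the blow-up is a halfspace and the perimeter has a density even when the tangent cone is not a group.
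\end{abstract}

\tableofcontents

\section{Introduction}

A set of finite perimeter in Euclidean space looks like a halfspace when it is magnified around a point of its reduced boundary. This theorem of De Giorgi \cite{DG} was extended to Carnot groups of step 2 by Franchi, Serapioni and Serra Cassano \cite{FSSC}, who also showed that it can fail in step 3. In Carnot groups of any step, Ambrosio, Kleiner and Le Donne \cite{AKL} found a halfspace among the blow-ups at almost every point, and a recent preprint of Verzellesi \cite{V} obtains convergence of the whole family at almost every point.

We are concerned with the theorem of Ambrosio, Ghezzi and Magnani \cite[Theorem~4.2]{AGM}, which holds at \emph{every} point $p$ of the reduced boundary of a set $E$ in a sub-Riemannian manifold, possibly of varying rank. It says that, in privileged coordinates at $p$, the dilated sets $\delta_{1/r}E$ are relatively compact in $L^1_{\rm loc}$, and that their limits are monotone along the normal direction and invariant along the orthogonal horizontal directions. If the nilpotent approximation at $p$ is a Carnot group of step 2, the limit is a vertical halfspace and the perimeter measure has a density at $p$.

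The main obstacle is compactness, because $\delta_{1/r}E$ has bounded perimeter only with respect to vector fields $X_1^r,\dots,X_m^r$ that change with $r$. In \cite{AGM} the characteristic function is compared with its means on small metric balls. This requires Jerison's Poincar\'e inequality \cite{J}, the doubling theorem of Nagel, Stein and Wainger \cite{NSW}, a covering argument, and the locally uniform convergence of the rescaled distances, which rests on a uniform H\"older estimate. The rest of that proof uses the Ball-Box theorem, the relative isoperimetric inequality and the classification of sets with constant normal from \cite{FSSC}. Don and Vittone \cite{DV} later proved a compactness theorem for general convergent families of independent vector fields. Their proof also relies on doubling and on convergence of distances, together with a Poincar\'e inequality that is uniform along the family.

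Our observation is that one can average over flow times instead of balls. Let $\Phi^r_t$ be a suitable composition of $n$ flows of the fields $X_i^r$, run for times $t_1,\dots,t_n$, where $n$ is the dimension. We compare $u_r=\Id_{\delta_{1/r}E}$ with
\[
z\longmapsto \eps^{-n}\int_{(0,\eps)^n}u_r(\Phi^r_t(z))\,dt .
\]
By the perimeter bound, the two functions differ by $O(\eps)$ in $L^1_{\rm loc}$. On the other hand, at $r=0$ the Jacobian of $t\mapsto\Phi^r_t(z)$ is a nonzero polynomial, so it vanishes only on a null set. A change of variables then shows that the averages converge pointwise almost everywhere whenever the $u_r$ converge weakly. These two facts give compactness, and no quantitative lower bound on the Jacobian is needed.

The remaining steps are short. The same map $\Phi_t^r$ gives the convergence of the rescaled balls centered at $p$, which are the only balls we use. A single limit identity gives monotonicity, invariance and convergence of the perimeter measures. In step 2 we identify the limit directly in coordinates, and the group structure turns out to be unnecessary. Apart from calculus, measure theory and Gronwall's inequality, we use only the Chow--Rashevskii theorem and the two properties of privileged coordinates by which the nilpotent approximation is defined. The separate fact that almost every point belongs to the reduced boundary, deduced in \cite{AGM} from \cite{A}, is not part of the blow-up theorem. We neither use nor reprove it.

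Several ingredients are borrowed. The rank argument that selects the flows is Krener's \cite{K}. Estimating a function along compositions of flows goes back at least to H\"ormander \cite{H}, and Lanconelli and Morbidelli \cite{LM} use it, with quantitative Jacobian bounds, to prove Poincar\'e inequalities. Our change of variables is the elementary smooth case of the convergence in variation of image measures studied in \cite{ABP}. Comparing trajectories with the same control is the standard method of \cite{B,ABB,AGM}, and the passage to the limit in the normal follows the scheme of \cite{DG,FSSC,AGM}. Our proof of vertical invariance in step 2 is a version of the argument of \cite[Proposition~5.4]{AKL}.

Section~\ref{sec:prel} fixes the notation and recalls the reduced boundary. In Section~\ref{sec:nilp} we describe the nilpotent approximation, construct $\Phi^r_t$ and compare balls. The blow-up theorem is stated in Section~\ref{sec:blowup}. Compactness is proved in Section~\ref{sec:comp}, monotonicity and invariance in Section~\ref{sec:moninv}, and the assertions for step 2 in Section~\ref{sec:two}.

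\section{Preliminaries}\label{sec:prel}

\subsection{Notation and the sub-Riemannian distance}

We write $\Id_A$ for the characteristic function of $A$, $\Leb$ for Lebesgue measure and $e^{tX}$ for the flow of a vector field $X$. The push-forwards of vector fields and of measures by a map $T$ are denoted by $T_*$ and $T_\#$.

Let $M$ be a connected oriented sub-Riemannian manifold of dimension $n$, with a smooth positive volume form $\omega$ and associated measure $\mm$. Everything below is local. We therefore work in an open set $\Omega$ where the structure is given by an orthonormal frame in the sense of \cite[Section~3]{AGM}. This is a family of smooth vector fields $X_1,\dots,X_m$, not necessarily independent, whose iterated brackets span every tangent space. The metric is
\[
G_q(v)=\inf\Big\{|c|^2\ \Big|\ c\in\R^m,\ v=\sum_i c_iX_i(q)\Big\}\in[0,\infty],
\]
and $g_q$ is the corresponding scalar product on $\{G_q<\infty\}$.

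A \emph{trajectory} with \emph{control} $c\in L^1([0,1];\R^m)$ is a solution of $\dot\gamma=\sum_ic_iX_i(\gamma)$, and its \emph{cost} is $\int_0^1|c|\,dt$. The Carnot--Carath\'eodory distance $d$ is obtained by minimizing the cost. The Chow--Rashevskii theorem (see \cite[Chapter~3]{ABB}) states that, for a bracket generating structure on a connected manifold, this distance is finite and induces the manifold topology. In particular, for $p\in\Omega$ and small $r$, the open ball $B_r(p)$ lies in $\Omega$ and consists of the points reached from $p$ with cost less than $r$.

\subsection{Distributional derivatives and reduced boundary}

The derivative of $u\in L^1_{\rm loc}$ along a smooth vector field $X$ is the distribution
\[
\langle D_Xu,\psi\rangle=-\int u\,\ddiv_\omega(\psi X)\,d\mm,\qquad\psi\in C_c^\infty.
\]
For an open set $V$, one defines $\|D_gu\|(V)$ as the supremum of $|D_Xu|(V)$ over the smooth fields $X$ with $G(X)\le1$. A Borel set $E$ has locally finite perimeter if this quantity is locally finite for $u=\Id_E$. The hypotheses of the blow-up theorem are phrased in terms of the following notions, from \cite[Definition~3.2]{AGM}.

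\begin{definition}[Dual normal and reduced boundary]
The dual normal of $E$ is the Borel map $\nu_E^*:\Omega\to\R^m$, with $|\nu_E^*|=1$, in the polar decomposition
\begin{equation}\label{eq:polar}
(D_{X_1}\Id_E,\dots,D_{X_m}\Id_E)=\nu_E^*\,\DE .
\end{equation}
Set $h(B_r(p))=\mm(B_r(p))/r$. The reduced boundary $\cF_g^*E$ consists of the points $p$ in the support of $\DE$ such that
\begin{gather}
\liminf_{r\downarrow0}\frac{\min\{\mm(B_r(p)\cap E),\mm(B_r(p)\setminus E)\}}{\mm(B_r(p))}>0,\tag{R1}\\
\limsup_{r\downarrow0}\frac{\DE(B_r(p))}{h(B_r(p))}<\infty,\tag{R2}\\
\lim_{r\downarrow0}\frac1{\DE(B_r(p))}\int_{B_r(p)}|\nu_E^*-\nu_E^*(p)|^2\,d\DE=0.\tag{R3}
\end{gather}
\end{definition}

\section{Sub-Riemannian manifolds at small scales}\label{sec:nilp}

\subsection{Privileged coordinates and nilpotent approximation}

Fix $p\in\Omega$ and privileged coordinates $\varphi:\Omega\to\R^n$ centered at $p$. We use $\varphi$ to identify $\Omega$ with a neighborhood of $p=0$ in $\R^n$, and we write $B_r=B_r(p)$ and $X_i=\sum_jX_{ij}\partial_j$. Let $1=w_1\le\dots\le w_n=k_p$ be the weights at $p$, so that $k_p$ is the step (degree of non-holonomy) at $p$. Put
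\[
\delta_r(z)=(r^{w_1}z_1,\dots,r^{w_n}z_n),\qquad Q=w_1+\dots+w_n .
\]
Privileged coordinates have the following two properties \cite{B}.
\begin{itemize}
\item[(P1)] For each $k$, the values at $0$ of the brackets of $X_1,\dots,X_m$ of length at most $k$ span exactly $\spn\{\partial_j\mid w_j\le k\}$.
\item[(P2)] Every monomial $z^\alpha$ in the Taylor series of $X_{ij}$ at $0$ has weighted degree $\sum_lw_l\alpha_l\ge w_j-1$.
\end{itemize}
The \emph{nilpotent approximation} $\wh X_i$ is obtained by keeping in each $X_{ij}$ the monomials of weighted degree $w_j-1$. It satisfies $(\delta_\lambda)_*\wh X_i=\lambda\wh X_i$. By (P2) and Taylor's formula in the variable $r$, the fields
\[
X_i^r=r(\delta_{1/r})_*X_i=\sum_jr^{1-w_j}X_{ij}(\delta_rz)\,\partial_j\quad(r\neq0),\qquad X_i^0=\wh X_i,
\]
are \emph{jointly smooth} in $(r,z)$ on a neighborhood of $\{0\}\times\R^n$.

The fields $\wh X_i$ are bracket generating. Indeed, let $Y$ be a bracket of length $k$ of the $X_i$, and let $\wh Y$ be the same bracket of the $\wh X_i$. Then $\wh Y=\lim_{r\to0}r^k(\delta_{1/r})_*Y$, so $\wh Y(0)$ is the projection of $Y(0)$ onto $\spn\{\partial_j\mid w_j=k\}$. By (P1) these vectors span $\R^n$ as $Y$ and $k$ vary. Hence the brackets span near $0$, and by homogeneity they span everywhere. The case $k=1$ also gives $\wh X_i(0)=X_i(0)$.

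We denote by $\wh G$, $\wh g$ and $\wh B_R$ the metric, the scalar product and the open balls centered at $0$ defined by the $\wh X_i$. Homogeneity gives $\wh B_R=\delta_R\wh B_1$. By the Chow--Rashevskii theorem these balls are therefore open, connected and bounded, and the closure of $\wh B_R$ lies in $\wh B_b$ whenever $R<b$.

Finally, $\cG$ denotes the group of diffeomorphisms of $\R^n$ generated by the flows of the $\wh X_i$ (which are complete, as the next proof shows), and $\cG_p$ is the subgroup that fixes $0$.

\subsection{Compositions of flows and rescaled balls}

\begin{lemma}\label{lem:flows}
There are indices $i_1,\dots,i_n\in\{1,\dots,m\}$ such that, setting
\[
\Phi_t^r=e^{t_nX^r_{i_n}}\circ\dots\circ e^{t_1X^r_{i_1}},\qquad J(t,z)=\det\partial_t\Phi^0_t(z),
\]
the function $J$ is a polynomial on $\R^n\times\R^n$ and $J(\cdot,0)\not\equiv0$.
\end{lemma}

\begin{proof}
The $j$-th component of $\wh X_i$ is a polynomial in the variables of weight less than $w_j$. Integrating one coordinate after another, we see that $e^{s\wh X_i}(z)$ is defined for all $(s,z)$ and is polynomial. Thus $J$ is a polynomial for every choice of indices.

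Let $k\in\{0,\dots,n\}$ be the largest integer for which some map
\[
(t_1,\dots,t_k)\mapsto e^{t_k\wh X_{i_k}}\circ\dots\circ e^{t_1\wh X_{i_1}}(0)
\]
has rank $k$ at some point. A small neighborhood of that point is mapped diffeomorphically onto a $k$-dimensional submanifold $S$. Every $\wh X_i$ is tangent to $S$, since otherwise composing with $e^{t_{k+1}\wh X_i}$ would give rank $k+1$ at a point with $t_{k+1}=0$. So all brackets of the $\wh X_i$ are tangent to $S$, and $k=n$.
\end{proof}

These indices are fixed from now on.

\begin{lemma}\label{lem:balls}
If $0<a<R<b$, then $\wh B_a\subset\delta_{1/r}B_{Rr}\subset\wh B_b$ for all small $r>0$.
\end{lemma}

\begin{proof}
The set $\delta_{1/r}B_{Rr}$ consists of the points reached from $0$ by $X^r$-trajectories of cost less than $R$. Consider any $X^0$-trajectory of cost less than $R$ that lies in the bounded set $\wh B_R$. We have $X_i^r-X_i^0=O(r)$ on compact sets. By Gronwall's inequality, for small $r$ the $X^r$-trajectory with the same control and initial point exists and stays within Euclidean distance $Cr$ of it. Neither $C$ nor the threshold for $r$ depends on the trajectory. Taking the initial point to be $0$, we find that $\delta_{1/r}B_{Rr}$ lies within distance $Cr$ of $\wh B_R$. This gives the second inclusion.

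For the first, use Lemma~\ref{lem:flows} to choose $\tau$ with $J(\tau,0)\ne0$ and $|\tau|_1:=\sum_k|\tau_k|<(R-a)/2$. By the implicit function theorem, for all $(r,z')$ near $(0,0)$ the equation
\[
\Phi^r_t(0)=\Phi^r_\tau(z')
\]
has a solution $t$ near $\tau$ with $|t|_1<(R-a)/2$. Thus $z'$ is joined to $0$ by an $X^r$-trajectory of cost less than $R-a$. Now let $z\in\wh B_a$, and take an $X^0$-trajectory from $z$ to $0$ of cost less than $a$. With the same control, the fields $X_i^r$ lead from $z$ to a point $z'$ with $|z'|\le Cr$. For $r$ small, independently of $z$, concatenation joins $z$ to $0$ with cost less than $R$.
\end{proof}

\section{The blow-up theorem}\label{sec:blowup}

Our standing assumptions are those of \cite{AGM}:
\begin{itemize}
\item[(A1)] $E$ has locally finite perimeter in $\Omega$, and $p\in\cF_g^*E\cap\Omega$;
\item[(A2)] $X_1,\dots,X_m$ is an orthonormal frame on $\Omega$, $\varphi$ is a system of privileged coordinates at $p$, and $\wh X_1,\dots,\wh X_m$ is the corresponding nilpotent approximation.
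\end{itemize}
We use the abbreviations
\[
E_r=\delta_{1/r}\varphi(E\cap\Omega),\qquad\nu=\nu_E^*(p),\qquad\wh X_c=\sum_ic_i\wh X_i .
\]
The geometric normal, read in coordinates, is $\nu_E(p)=\sum_i\nu_iX_i(0)=\wh X_\nu(0)$. Derivatives in the nilpotent approximation are taken with respect to $\Leb$. When $k_p\le2$ we write $z=(x,y)\in\R^{n_1}\times\R^{n-n_1}$, where $x$ collects the coordinates of weight $1$.

\begin{theorem}\label{thm:main}
Assume (A1) and (A2).
\begin{itemize}
\item[$(a)$] The family $\Id_{E_r}$ is relatively compact in $L^1_{\rm loc}(\R^n)$ as $r\downarrow0$.
\item[$(b)$] For every limit point $\Id_F$, the distribution $\sigma=D_{\wh X_\nu}\Id_F$ is a nonnegative Radon measure whose support contains $0$.
\item[$(c)$] For every limit point and every smooth $c:\R^n\to\R^m$ we have $D_{\wh X_c}\Id_F=\langle c,\nu\rangle\sigma$. In particular, if $\langle c(0),\nu\rangle=0$, then $F$ is invariant along $\wh X_{c(0)}$, the homogeneous component of order $-1$ of $\sum_ic_iX_i$.
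\item[$(d)$] If $k_p\le2$, the whole family $\Id_{E_r}$ converges in $L^1_{\rm loc}(\R^n)$ to $\Id_F$, where
\begin{equation}\label{eq:F}
F=\big\{(x,y)\mid\wh g_0\big(\nu_E(p),(x,0)\big)>0\big\},
\end{equation}
and
\begin{equation}\label{eq:density}
\lim_{r\downarrow0}\frac{\DE(B_r(p))}{h(B_r(p))}=\frac{\|D_{\wh g}\Id_F\|(\wh B_1)}{\Leb(\wh B_1)} .
\end{equation}
\item[$(e)$] If $k_p=2$ and $\cG_p=\{{\rm Id}_{\R^n}\}$, then $\wh X_1,\dots,\wh X_m$ are left invariant for a group law that makes $\R^n$, with the structure they define, a Carnot group of step $2$. In this group $F$ is the vertical halfspace through the origin with normal $\nu_E(p)$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem~4.2(c)]{AGM} the invariant directions are written as $\sum_ic_i\wh X_i$, with $c$ smooth and $\langle c(0),\nu\rangle=0$. The coefficients must be understood as frozen at $0$, which is what \cite[Lemma~4.4]{AGM} proves. Without freezing, the set $\{z_1>0\}$ in the Euclidean plane with $c=(\sin z_2,0)$ would be a counterexample. The formula in $(c)$ covers all coefficients.
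\end{remark}

\begin{remark}
In \cite{AGM}, statement $(d)$ is proved under the assumptions of $(e)$. Our version also applies on the singular line of the Grushin plane $X_1=\partial_1$, $X_2=z_1\partial_2$, where $\cG_p$ is not trivial.
\end{remark}

We begin with a normalization. In coordinates $\mm=\bar\omega\Leb$, with $\bar\omega$ smooth and positive, and $\ddiv_\omega Y=\bar\omega^{-1}\ddiv(\bar\omega Y)$. Replacing $\omega$ by the Euclidean volume form therefore divides $\mm$ and both sides of \eqref{eq:polar} by $\bar\omega$, and leaves $\nu_E^*$ unchanged. This preserves (R1)--(R3) and multiplies the quotient on the left of \eqref{eq:density} by $1+o(1)$. So we assume $\mm=\Leb$. Then $D_Xu$ is the usual action $Xu$ of a vector field on a distribution.

Set $\mu_r=r^{1-Q}(\delta_{1/r})_\#\DE$. Since $\delta_r$ has Jacobian $r^Q$, a change of variables gives
\begin{equation}\label{eq:scaling}
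D_{X_i^r}\Id_{E_r}=r^{1-Q}(\delta_{1/r})_\#D_{X_i}\Id_E=(\nu^*_{E,i}\circ\delta_r)\,\mu_r .
\end{equation}
For fixed $R>0$ and small $r$, Lemma~\ref{lem:balls} gives
\begin{equation}\label{eq:sandwich}
\wh B_R\subset\delta_{1/r}B_{2Rr}\subset\wh B_{3R}.
\end{equation}
By the second inclusion and (R2), $\DE(B_{2Rr})=O(r^{Q-1})$. The first inclusion, together with \eqref{eq:scaling}, (R3) and the Cauchy--Schwarz inequality, then yields
\begin{equation}\label{eq:key}
\limsup_{r\downarrow0}\mu_r(\wh B_R)<\infty,\qquad
\lim_{r\downarrow0}\big|D_{X_i^r}\Id_{E_r}-\nu_i\mu_r\big|(\wh B_R)=0
\end{equation}
for all $R>0$ and $i=1,\dots,m$.

\subsection{Compactness}\label{sec:comp}

An $L^1_{\rm loc}$ limit of characteristic functions is a characteristic function. Hence $(a)$ follows from \eqref{eq:key} and the next result.

\begin{theorem}[Compactness]\label{thm:compact}
Let $r_\ell\downarrow0$, and let $u_\ell:\R^n\to[0,1]$ be Borel functions such that
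\[
\limsup_{\ell\to\infty}|D_{X_i^{r_\ell}}u_\ell|(W)<\infty
\]
for every bounded open set $W$ and every $i$. Then a subsequence of $(u_\ell)$ converges in $L^1_{\rm loc}(\R^n)$.
\end{theorem}

\begin{proof}
Pass to a subsequence that converges weakly$^*$ in $L^\infty(\R^n)$ to a Borel function $u:\R^n\to[0,1]$. We show that it is a Cauchy sequence in $L^1(U)$ for every Euclidean ball $U$. For small $\eps>0$ and large $\ell$, define
\[
u_\ell^\eps(z)=\eps^{-n}\int_{(0,\eps)^n}u_\ell(\Phi_t^{r_\ell}(z))\,dt,\qquad z\in U.
\]

\emph{Step 1: $\|u_\ell^\eps-u_\ell\|_{L^1(U)}\le C\eps$, with $C$ independent of $\eps$ and $\ell$.}
Let $V$ and $W$ be the open balls concentric with $U$ whose radii are larger by $1$ and by $2$. The fields $X_i^r$ are bounded in $C^1(W)$ for small $r$. So, for $\eps$ small, $\ell$ large, $X=X_i^{r_\ell}$ and $0\le s\le\eps$, the map $e^{sX}$ is defined on $V$, moves points by less than $1/n$, and has Jacobian at least $1/2$.

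Let $\psi\in C_c^\infty(V)$ with $|\psi|\le1$, and let $\psi_s$ be the density of $(e^{sX})_\#(\psi\Leb)$. Then $\psi_s\in C_c^\infty(W)$, $|\psi_s|\le2$ and $\partial_s\psi_s=-\ddiv(\psi_sX)$. Hence
\[
\int(u_\ell\circ e^{sX}-u_\ell)\psi\,dz=\int u_\ell(\psi_s-\psi_0)\,dz
=\int_0^s\langle D_Xu_\ell,\psi_{s'}\rangle\,ds'\le2\eps|D_Xu_\ell|(W).
\]
Thus $\|u_\ell\circ e^{sX}-u_\ell\|_{L^1(V)}\le C'\eps$. For $t\in(0,\eps)^n$, the function $u_\ell\circ\Phi_t^{r_\ell}-u_\ell$ is a telescoping sum of $n$ such differences, the $k$-th being composed with the first $k-1$ flows in $\Phi_t^{r_\ell}$. That composition maps $U$ injectively into $V$ with Jacobian at least $2^{-n}$. Therefore
\[
\|u_\ell\circ\Phi_t^{r_\ell}-u_\ell\|_{L^1(U)}\le n2^nC'\eps,
\]
and we average over $t$.

\emph{Step 2: for fixed $\eps$, the sequence $(u_\ell^\eps)_\ell$ converges in $L^1(U)$.}
By Lemma~\ref{lem:flows}, the polynomial $J(\cdot,z)$ is nonzero for almost every $z$. By dominated convergence, it suffices to prove that $u_\ell^\eps(z)$ converges for each such $z\in U$. Write $\Theta_r(t)=\Phi_t^r(z)$. We claim that
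\begin{equation}\label{eq:weak}
\int\rho\,(u_\ell\circ\Theta_{r_\ell})\,dt\longrightarrow\int\rho\,(u\circ\Theta_0)\,dt
\qquad\forall\rho\in L^1((0,\eps)^n).
\end{equation}
The choice $\rho=\eps^{-n}$ then gives the assertion.

Let $\tau\in(0,\eps)^n$ satisfy $J(\tau,z)\ne0$. The inverse function theorem, applied to $(r,t)\mapsto(r,\Theta_r(t))$, gives a neighborhood $T$ of $\tau$ on which $\Theta_r$ is a diffeomorphism for all small $r$, with inverse depending smoothly on $r$. For $\rho\in C_c(T)$ put
\[
\kappa_r=\frac{\rho}{|\det D\Theta_r|}\circ(\Theta_r|_T)^{-1}\ \text{ on }\Theta_r(T),\qquad\kappa_r=0\ \text{ elsewhere}.
\]
As $r\to0$, these functions converge uniformly to $\kappa_0$ and their supports stay in a fixed compact set. So they converge in $L^1(\R^n)$, and $\int\kappa_{r_\ell}u_\ell\to\int\kappa_0u$. After a change of variables, this is \eqref{eq:weak} for $\rho$. The zero set of $J(\cdot,z)$ is closed and negligible, so by a partition of unity the finite sums of such functions $\rho$ are dense in $L^1((0,\eps)^n)$. Since $0\le u_\ell,u\le1$, the claim follows.

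The two steps give $\limsup_{\ell,\ell'\to\infty}\|u_\ell-u_{\ell'}\|_{L^1(U)}\le2C\eps$, and $\eps$ is arbitrarily small.
\end{proof}

\subsection{Monotonicity and invariance of the limits}\label{sec:moninv}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(b)$ and $(c)$]
Suppose that $r_\ell\downarrow0$ and $\Id_{E_{r_\ell}}\to\Id_F$ in $L^1_{\rm loc}$. Since $X_i^r\to\wh X_i$ in $C^1_{\rm loc}$, we have $D_{X_i^{r_\ell}}\Id_{E_{r_\ell}}\to D_{\wh X_i}\Id_F$ as distributions. By \eqref{eq:key}, also $\nu_i\mu_{r_\ell}\to D_{\wh X_i}\Id_F$. Multiplying by $\nu_i$ and summing over $i$, we find
\begin{equation}\label{eq:limit}
\mu_{r_\ell}\to D_{\wh X_\nu}\Id_F=\sigma,\qquad\text{and hence}\qquad D_{\wh X_i}\Id_F=\nu_i\sigma .
\end{equation}
The measures $\mu_{r_\ell}$ are nonnegative and locally bounded. So $\sigma$ is a nonnegative Radon measure, and the convergence holds in duality with $C_c(\R^n)$. The second identity in \eqref{eq:limit} gives $(c)$.

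Suppose that $\sigma$ vanishes on some ball $\wh B_{3R}$. On this ball the distribution $\Id_F$ is annihilated by every $\wh X_i$, hence by all their brackets, and hence by $\partial_1,\dots,\partial_n$. So it is constant there. By \eqref{eq:sandwich}, the quotient in (R1) at radius $2Rr_\ell$ is at most
\[
\frac{\min\{\Leb(\wh B_{3R}\cap E_{r_\ell}),\Leb(\wh B_{3R}\setminus E_{r_\ell})\}}{\Leb(\wh B_R)},
\]
which tends to $0$. This contradicts (R1), so $0$ lies in the support of $\sigma$.
\end{proof}

\subsection{Characterization of $F$ at points of step 2}\label{sec:two}

Let $k_p\le2$, and call the vectors $(0,y)$ vertical. By the definition of the nilpotent approximation, for constant $c,c'\in\R^m$ we have
\begin{equation}\label{eq:steptwo}
\wh X_c(x,y)=\big(Ac,L(x,c)\big),\qquad
[\wh X_c,\wh X_{c'}]=\big(0,L(Ac,c')-L(Ac',c)\big),
\end{equation}
with $A$ linear and $L$ bilinear. The fields $\wh X_c$ are divergence free. Their brackets are constant vertical fields, which commute with every $\wh X_c$. The bracket generating condition therefore says that $A:\R^m\to\R^{n_1}$ is onto and that the brackets in \eqref{eq:steptwo} span all vertical vectors.

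\begin{proof}[Proof of Theorem~\ref{thm:main}$(d)$]
Let $u=\Id_F$ be any limit point. We first show that $u$ does not depend on $y$. Take $Y=\wh X_c$ with $c\perp\nu$, and put $Z=[Y,\wh X_\nu]$. From $Yu=0$ and $\wh X_\nu u=\sigma$ we get
\[
Y\sigma=Zu,\qquad Y^2\sigma=YZu=ZYu=0 .
\]
So, for $0\le\psi\in C_c^\infty(\R^n)$, the function $s\mapsto\int\psi\circ e^{sY}\,d\sigma$ has zero second derivative on $\R$. Being nonnegative, it is constant. Its derivative at $0$ thus vanishes, which means that $Y\sigma=0$, that is, $[Y,\wh X_\nu]u=0$. Clearly $[\wh X_c,\wh X_{c'}]u=0$ also when $c,c'\perp\nu$. By bilinearity all the brackets in \eqref{eq:steptwo} annihilate $u$, and so $\nabla_yu=0$.

Now \eqref{eq:limit} reads $A^{T}\nabla_xu=\nu\sigma$. Testing against a function with $\int\psi\,d\sigma=1$, which exists by $(b)$, we obtain $\nu=A^T\xi$ for some $\xi\in\R^{n_1}\setminus\{0\}$. Since $A^T$ is injective, $\xi$ is determined by $\nu$, and
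\begin{equation}\label{eq:gradient}
\nabla u=(\xi,0)\,\sigma .
\end{equation}
Thus $u$ agrees almost everywhere with a nondecreasing function of $\langle\xi,x\rangle$. It takes only the values $0$ and $1$, and by $(b)$ it is not constant near the origin. Hence $F=\{\langle\xi,x\rangle>0\}$ up to a null set. Because $\nu=A^T\xi$ is orthogonal to $\ker A$, the definition of $\wh g_0$ gives
\begin{equation}\label{eq:normal}
\wh g_0\big(\nu_E(p),(Ac,0)\big)=\langle\nu,c\rangle=\langle\xi,Ac\rangle\qquad\forall c\in\R^m .
\end{equation}
So $F$ is the set \eqref{eq:F}. As the limit point is unique, $(a)$ and \eqref{eq:limit} show that $\Id_{E_r}\to\Id_F$ and $\mu_r\to\sigma$ as $r\downarrow0$.

We turn to \eqref{eq:density}. A smooth field $Y$ with $\wh G(Y)\le1$ equals, at each point, some $\wh X_c$ with $|c|\le1$. By \eqref{eq:gradient} and \eqref{eq:normal} we get $|D_Y\Id_F|\le\sigma$, with equality for $Y=\wh X_\nu$. Hence $\sigma=\|D_{\wh g}\Id_F\|$. Since $F$ is invariant under dilations, the change of variables in \eqref{eq:scaling}, applied to $F$ and $\wh X_\nu$, gives $\sigma(\wh B_s)=s^{Q-1}\sigma(\wh B_1)$ for all $s>0$.

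Let $0<a<1<b$. By Lemma~\ref{lem:balls}, $\wh B_a\subset\delta_{1/r}B_r\subset\wh B_b$ for small $r$. Under weak convergence, measure is lower semicontinuous on open sets and upper semicontinuous on compact sets. Therefore
\[
a^{Q-1}\sigma(\wh B_1)\le\liminf_{r\downarrow0}\frac{\DE(B_r)}{r^{Q-1}}
\le\limsup_{r\downarrow0}\frac{\DE(B_r)}{r^{Q-1}}\le b^{Q-1}\sigma(\wh B_1).
\]
The same inclusions give $a^Q\Leb(\wh B_1)\le r^{1-Q}h(B_r)\le b^Q\Leb(\wh B_1)$ for small $r$. Letting $a,b\to1$ and dividing, we obtain \eqref{eq:density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(e)$]
Integrating \eqref{eq:steptwo}, and regarding the bracket as a constant vector, we find
\begin{gather*}
e^{\wh X_c}(x,y)=\big(x+Ac,\ y+L(x,c)+\tfrac12L(Ac,c)\big),\\
e^{\wh X_{c'}}\circ e^{\wh X_c}=e^{\wh X_{c+c'}}+\tfrac12[\wh X_c,\wh X_{c'}].
\end{gather*}
By the second formula, $e^{\wh X_j}\circ e^{s\wh X_i}$ and $e^{s\wh X_i}\circ e^{\wh X_j}$ differ by the translation by $s[\wh X_i,\wh X_j]$. So $\cG$ contains all vertical translations and then, by the same formula, every $e^{\wh X_c}$. If $Ac=0$, the map $e^{\wh X_c}$ fixes the origin. It is then the identity by assumption, so $L(\cdot,c)=0$. It follows that $L(x,c)=\beta(x,Ac)$ for a bilinear map $\beta$.

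By bilinearity,
\[
(x,y)\star(x',y')=\big(x+x',\ y+y'+\beta(x,x')\big)
\]
is a group law on $\R^n$, and the dilations are automorphisms of it. Its left invariant fields are $(v,\beta(x,v)+\eta)$, with $(v,\eta)\in\R^n$ constant. They form the space $V_1\oplus V_2$, where $V_1=\{\wh X_c\mid c\in\R^m\}$ and $V_2$ consists of the constant vertical fields. We have already seen that $[V_1,V_1]=V_2$ and $[V_1,V_2]=0$, and $V_2\neq0$ because $k_p=2$. So this is a Carnot group of step $2$, and $\wh G$ is left invariant because the $\wh X_i$ are. Finally, by \eqref{eq:gradient} and \eqref{eq:normal}, $F$ is invariant along $V_2$ and along the orthogonal complement of $\wh X_\nu$ in $V_1$, while $D_{\wh X_\nu}\Id_F$ is nonnegative and has $0$ in its support. Thus $F$ is the vertical halfspace through the origin with normal $\wh X_\nu(0)=\nu_E(p)$.
\end{proof}

\end{document}
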